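\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\dc}{\mathsf{dc}}
\DeclareMathOperator{\es}{\mathsf{es}}
\DeclareMathOperator{\vs}{\mathsf{vs}}
\DeclareMathOperator{\cost}{\mathsf{cost}}
\DeclareMathOperator{\iso}{\mathsf{iso}}

\title{The complexity of hierarchical clustering\\ and average-case search on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dasgupta's cost measures the quality of a hierarchical clustering of a graph.
On a tree, minimizing it is the same as minimizing the average number of edge queries needed to locate a hidden vertex.
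The complexity of this problem on unweighted trees has been open.
We prove that it is NP-complete on unweighted trees of diameter~$6$, which is the smallest possible diameter.
We complement this with a polynomial-time approximation scheme for all vertex-weighted trees, improving on the ratio~$3/2$.
A reduction of the same kind settles the corresponding question for vertex queries:
computing an optimal search tree on a weighted tree is NP-hard, even for diameter~$4$ and even for maximum degree~$3$.
\end{abstract}

\section{Introduction}

Dasgupta~\cite{Dasgupta16} proposed a cost function that turns hierarchical clustering into an optimization problem.
A \emph{hierarchical clustering} of a graph $G=(V,E)$ is a laminar family $\mathcal{H}$ of subsets of $V$, called \emph{clusters}, that contains $V$ and all singletons.
Each edge pays the size of the smallest cluster containing both of its ends, and we put
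\[
  \dc(G)=\min_{\mathcal{H}} \sum_{\{u,v\}\in E} \min\{|A| : A\in\mathcal{H},\ u,v\in A\}.
\]

On trees, this quantity also arises in a search problem.
Let $T=(V,E)$ be a tree with weights $w\colon V\to\mathbb{Z}^{+}$, and suppose that an unknown vertex is the target.
An \emph{edge query} $e$ reveals the component of $T-e$ that contains the target.
A \emph{vertex query} $v$ reveals either that $v$ is the target or the component of $T-v$ that contains it.
The cost of an adaptive strategy is $\sum_{v\in V}w(v)d(v)$, where $d(v)$ is the number of queries made when the target is~$v$.
We write $\es(T)$ and $\vs(T)$ for the minimum cost with edge queries and with vertex queries, respectively.
With unit weights, $\es(T)=\dc(T)$.
We consider the following decision problems.

\begin{center}
\fbox{\parbox{0.92\linewidth}{
\textbf{Problem.} \textsc{Edge Search} / \textsc{Vertex Search}\\
\textbf{Input.} A tree $T$ with weights $w\colon V(T)\to\mathbb{Z}^{+}$, and an integer $K$.\\
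\textbf{Question.} Is $\es(T)\le K$? / Is $\vs(T)\le K$?}}
\end{center}

\noindent
The prefixes \textsc{Unary} and \textsc{Binary} specify the encoding of $w$, and \textsc{Unweighted} means that $w\equiv 1$.

Minimizing Dasgupta's cost is NP-hard on edge-weighted graphs~\cite{Dasgupta16} and on unweighted graphs~\cite{HogemoPT20}.
For trees, Cicalese et al.~\cite{CicaleseJLM11} proved that \textsc{Binary Edge Search} is NP-complete for diameter~$4$ and polynomial-time solvable for diameter at most~$3$.
Their reduction has exponentially large weights, so it does not apply to unweighted trees.
They also gave a fully polynomial-time approximation scheme (FPTAS) for bounded degree.
H{\o}gemo et al.~\cite{HogemoBBPT21} solved the unweighted problem on some classes of trees, including caterpillars, and left general trees open.
To our knowledge the question has remained open, and the best approximation ratio for general trees is the ratio $3/2$ of the greedy algorithm, established by H{\o}gemo~\cite{Hogemo24} after the bound $1.62$ in~\cite{CicaleseJLM14}.

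On paths, \textsc{Vertex Search} is the optimal binary search tree problem, solved by Knuth~\cite{Knuth71}.
For general trees, Berendsohn and Kozma~\cite{BerendsohnK22} gave a polynomial-time approximation scheme (PTAS).
Berendsohn~\cite{Berendsohn24} gave a pseudo-polynomial algorithm and an FPTAS, and proved NP-hardness for the extension to graphs of bounded treewidth.
Whether \textsc{Binary Vertex Search} on trees is solvable in polynomial time has been asked several times~\cite{BerendsohnK22,BerendsohnGKK23,SadehKZ25}, and we know of no earlier answer.

\subsection{Our results}

Our main result is that computing Dasgupta's cost is NP-hard on unweighted trees.
In detail, we prove the following (see also Table~\ref{tab:results}).\\
(1) \textsc{Unweighted Edge Search}, that is, deciding whether $\dc(T)\le K$ for a tree $T$,
\begin{itemize}
  \item is NP-complete for diameter at most~$6$, and has no FPTAS unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:dasgupta});
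  \item is polynomial-time solvable for diameter at most~$5$ (Proposition~\ref{prop:five}, derived from~\cite{CicaleseJLM11}).
\end{itemize}
(2) \textsc{Edge Search} with weights
\begin{itemize}
  \item is NP-complete for diameter at most~$4$ even if the weights are unary (Theorem~\ref{thm:unary});
  \item has a PTAS on all trees even if the weights are binary (Theorem~\ref{thm:ptas}).
\end{itemize}
(3) \textsc{Binary Vertex Search} is NP-complete
\begin{itemize}
  \item on trees of diameter at most~$4$ (Theorem~\ref{thm:vertex});
  \item on trees of maximum degree~$3$ (Theorem~\ref{thm:subcubic}).
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
 & unweighted & unary & binary & approximation\\ \hline
edge queries & NP-complete* & NP-complete* & NP-complete~\cite{CicaleseJLM11} & PTAS*, no FPTAS*\\
vertex queries & P~\cite{Berendsohn24} & P~\cite{Berendsohn24} & NP-complete* & FPTAS~\cite{Berendsohn24}
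\end{tabular}
\caption{Average-case search on trees. Entries with an asterisk are proved here.}
\label{tab:results}
\end{table}

\subsection{Overview of the proof ideas}

\paragraph{Positive results}
The PTAS adapts the $k$-cut search trees of Berendsohn and Kozma~\cite{BerendsohnK22}.
It keeps the boundary of the current subtree small, so that dynamic programming applies.
Their method shrinks the boundary with one vertex query, which is not available to us.
We show that querying \emph{all} edges at a vertex, heaviest branch first, serves the same purpose: whatever the degree, it increases the optimum by at most the total weight.

\paragraph{Negative results}
Our reductions resemble, notably in the calibration used for edge queries, the one that Gima et al.~\cite{GimaHKMOO} used to prove the hardness of weighted vertex integrity on subdivided stars.
Their tree consists of a center and many short legs.
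Each leg has only two sensible states, and an additional leg calibrates the budget so that only an exactly balanced choice of states meets it.
In their reduction for line graphs, they also replace unary weights by pendant vertices, on which an optimal solution has no reason to spend anything.
Subtrees with two states appear in the reduction of Cicalese et al.~\cite{CicaleseJLM11} as well.

The subdivided stars of~\cite{GimaHKMOO} encode a single equation and need large numbers.
To obtain small numbers, we enforce many equations at once.
With edge queries, the pieces cut off from the center wait in a queue.
As is familiar from scheduling, the cost of the queue is a quadratic function of the weight distribution of the pieces.
Completing the square splits it into a price for each piece and the squared distance from a target distribution of our choice.
Calibrating leaves make the two states of each leg equally expensive, and only the squared distance remains.
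It is smallest exactly when the legs in one of the states form a three-dimensional matching.

With vertex queries, a long queue can be avoided by querying the center.
We rule this out by using exponentially decreasing weights and enforcing one constraint at each scale.

\subsection{Related graph parameters}

If the average is replaced by the maximum, vertex queries and edge queries give treedepth and the edge ranking number, respectively.
Both are computable in linear time on trees~\cite{Schaffer89,LamY01}.
Vertex integrity is a one-round relative of treedepth: one deletes a set of vertices and then pays for the largest remaining component.
The unweighted versions of $\es$ and $\vs$ are studied in~\cite{HogemoBBPT21} under the names EPT-sum and VPT-sum.

\section{Preliminaries}

A \emph{subtree} is a nonempty connected subgraph with the inherited weights, and $w(C)$ is the total weight of a subtree $C$.

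\paragraph{Edge strategies}
We represent an edge strategy by a linear order $\sigma$ of $E(T)$; a decision tree is converted to this form by listing its nodes from top to bottom.
Delete the edges in the order $\sigma$, and let $C_\sigma(e)$ be the component containing $e$ just before $e$ is deleted.
The edge $e$ is \emph{asked for} $v$ if $v\in V(C_\sigma(e))$.
Equivalently, $e$ is the earliest edge of the shortest path that contains both $v$ and $e$.
If $d_\sigma(v)$ denotes the number of edges asked for $v$, then
\[
  \cost(\sigma)=\sum_{v\in V(T)} w(v)\,d_\sigma(v)=\sum_{e\in E(T)} w(C_\sigma(e)).
\]
Thus $\es(C)=0$ if $C$ has one vertex, and otherwise
\begin{equation}\label{eq:rec}
  \es(C)=w(C)+\min_{e\in E(C)}\bigl(\es(C'_e)+\es(C''_e)\bigr),
\end{equation}
where $C'_e$ and $C''_e$ are the components of $C-e$.
In a star, the $j$th leaf to be cut off is asked $j$ edges, which gives the following.

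\begin{observation}\label{obs:star}
If a star has a center of weight $c$ and leaves of weights $c_1\ge\dots\ge c_\ell$, then its value of $\es$ is $\ell c+\sum_{j=1}^{\ell} j c_j$.
\end{observation}

The next two lemmas are essentially known~\cite{HogemoBBPT21,Hogemo24}. We include their short proofs.

\begin{lemma}\label{lem:dc}
Every tree $T$ with unit weights satisfies $\dc(T)=\es(T)$.
\end{lemma}
\begin{proof}
For an order $\sigma$, the vertex sets of all components that appear during the deletions form a hierarchical clustering.
The smallest cluster containing both ends of $e$ is $V(C_\sigma(e))$. Hence $\dc(T)\le\es(T)$.

Conversely, take a hierarchical clustering, and let $A_e$ be the smallest cluster containing both ends of $e$.
Let $\sigma$ list the edges by non-increasing $|A_e|$.
If an edge $f$ has exactly one end in $A_e$, then $A_f\supsetneq A_e$ by laminarity, so $f$ precedes $e$.
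Therefore $V(C_\sigma(e))\subseteq A_e$ for every $e$, and $\es(T)\le\dc(T)$.
\end{proof}

For a weighted tree $T$, let $T^{+}$ be the tree with unit weights obtained by attaching $w(v)-1$ new pendant vertices to each vertex $v$.

\begin{lemma}\label{lem:pendant}
$\es(T^{+})=\es(T)+\sum_{v\in V(T)}\bigl(\binom{w(v)+1}{2}-1\bigr)$.
\end{lemma}
\begin{proof}
Suppose that, in an order of $E(T^{+})$, a new edge $e$ immediately precedes an edge $f$ of $T$.
Swapping them does not affect the contribution of any other edge.
If $e$ and $f$ lie in different components just before the deletion of $e$, the cost does not change.
Otherwise, let $c$ be the order of their common component.
The two edges contribute $c+(c-1)$ before the swap and at most this much after it.

Hence some optimal order starts with the edges of $T$.
These edges contribute exactly their cost in the weighted tree $T$.
Their deletion leaves a star on $w(v)$ vertices for each $v$, and this star contributes $w(v)+(w(v)-1)+\dots+2$.
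\end{proof}

\paragraph{Vertex strategies}
A vertex strategy for a subtree $C$ is a rooted tree $D$ on $V(C)$.
Its root $v$ is the first query, and the subtrees below the root are vertex strategies for the components of $C-v$.
The number $d(v)$ is the depth of $v$ in $D$, where the root has depth~$1$.
All our decision problems belong to NP, with a strategy as the certificate.

\section{Positive results}

\subsection{The binary-weighted edge problem on general trees}

Let $C$ be a subtree with at least two vertices and let $c\in V(C)$.
Let $C_1,\dots,C_\ell$ be the components of $C-c$, with $w(C_1)\ge\dots\ge w(C_\ell)$.
To \emph{isolate} $c$ is to delete the edges from $c$ to $C_1,\dots,C_\ell$ in this order.
These deletions cost
\[
  \iso(C,c)=\ell\, w(c)+\sum_{j=1}^{\ell} j\, w(C_j)\ \ge\ w(C).
\]

\begin{lemma}\label{lem:iso}
$\iso(C,c)+\sum_{j=1}^{\ell}\es(C_j)\le\es(C)+w(C)$.
\end{lemma}
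\begin{proof}
Let $\sigma$ be an optimal order for $C$, and let $\sigma_j$ be its restriction to $E(C_j)$.
The $j$th \emph{branch} consists of $E(C_j)$ and the edge joining $c$ to $C_j$.
Let $f_j$ be the earliest edge of this branch, and let $\pi(j)$ be the rank of $f_j$ among $f_1,\dots,f_\ell$.

Let $v\in V(C_j)$.
If $\pi(j')<\pi(j)$, then $f_{j'}$ is the earliest edge in the branches $j$ and $j'$, so it is asked for $v$.
An edge of $C_j$ is asked for $v$ under $\sigma$ exactly when it is asked for $v$ under $\sigma_j$.
Thus $d_\sigma(v)\ge\pi(j)-1+d_{\sigma_j}(v)$.
Since also $d_\sigma(c)\ge\ell$, we get
\[
  \es(C)\ge \ell\,w(c)+\sum_{j}(\pi(j)-1)\,w(C_j)+\sum_j\es(C_j).
\]
The weights $w(C_j)$ are non-increasing, so $\sum_j\pi(j)w(C_j)\ge\sum_j j\,w(C_j)$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:ptas}
Given a weighted tree $T$ on $n$ vertices and an integer $t\ge1$, one can compute an edge strategy of cost at most $(1+1/t)\es(T)$ with $n^{O(t)}$ arithmetic operations.
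\end{theorem}
\begin{proof}
For a subtree $C$, let $\partial C$ be the set of edges of $T$ with exactly one end in $C$.
We define a value $A(C)$ for every subtree with $|\partial C|\le 2t+1$.
If $C$ has one vertex, then $A(C)=0$. Otherwise there are two cases.
\begin{itemize}
  \item If $|\partial C|\le 2t$, then $A(C)=w(C)+\min_{e\in E(C)}\bigl(A(C'_e)+A(C''_e)\bigr)$.
  Both parts have at most $|\partial C|+1$ boundary edges.
  \item If $|\partial C|=2t+1$, choose $c\in V(C)$ such that each component $C_j$ of $C-c$ is incident with at most $t$ edges of $\partial C$.
  A centroid of $C$, where each vertex counts once for each incident edge of $\partial C$, has this property.
  Put $A(C)=\iso(C,c)+\sum_j A(C_j)$. Here $|\partial C_j|\le t+1$.
\end{itemize}
Each $A(C)$ is the cost of a strategy for $C$ that can be read off from the recursion.
A subtree $C$ is a component of $T-\partial C$, so there are $n^{O(t)}$ values to compute.

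As $\partial T=\emptyset$, it is enough to prove by induction on $|V(C)|$ that
\begin{equation}\label{eq:ind}
  A(C)\le\Bigl(1+\frac1t\Bigr)\es(C)+\frac{\max\{0,\,|\partial C|-t-1\}}{t}\,w(C).
\end{equation}
This is clear for one vertex.
In the first case, take an edge attaining the minimum in \eqref{eq:rec}. The induction hypothesis gives
\[
  A(C)\le w(C)+\Bigl(1+\frac1t\Bigr)\bigl(\es(C)-w(C)\bigr)+\frac{\max\{0,\,|\partial C|-t\}}{t}\,w(C),
\]
which implies \eqref{eq:ind}.
In the second case, Lemma~\ref{lem:iso} and $\iso(C,c)\ge w(C)$ show that $\sum_j\es(C_j)\le\es(C)$.
The induction hypothesis and Lemma~\ref{lem:iso} now give
\[
  A(C)\le\iso(C,c)+\sum_j\es(C_j)+\frac1t\sum_j\es(C_j)\le\Bigl(1+\frac1t\Bigr)\es(C)+w(C).
\]
This is \eqref{eq:ind} for $|\partial C|=2t+1$.
\end{proof}

\subsection{The unweighted edge problem on trees of diameter five}

\begin{proposition}\label{prop:five}
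\textsc{Unweighted Edge Search} is polynomial-time solvable on trees of diameter at most~$5$.
\end{proposition}
\begin{proof}
We may assume that the input has at least three vertices.
Delete all its leaves, and give each remaining vertex a weight of one plus the number of its deleted neighbors.
The resulting tree $T$ has diameter at most~$3$, and the input is $T^{+}$.
Cicalese et al.~\cite{CicaleseJLM11} compute $\es$ in polynomial time on weighted trees of diameter at most~$3$.
Now apply Lemma~\ref{lem:pendant}.
\end{proof}

\section{Negative results}

All our reductions start from \textsc{3-Dimensional Matching}, which is NP-complete~\cite{GareyJ79}.
An instance consists of disjoint sets $X,Y,Z$ of size $q$ and distinct triples $\tau_1,\dots,\tau_m\in X\times Y\times Z$.
The question is whether there is a \emph{perfect matching}, that is, a set of triples covering each element of $U=X\cup Y\cup Z$ exactly once.
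We assume that each element lies in at least one triple.

\subsection{The unary-weighted edge problem on trees of diameter four}

\begin{theorem}\label{thm:unary}
\textsc{Unary Edge Search} is $\mathrm{NP}$-complete on trees of diameter at most~$4$.
\end{theorem}
\begin{proof}
\emph{The numbers.}
Let $L=10q^2$.
For $1\le j\le q$, give the $j$th elements $e$ of $X$, $Y$, and $Z$ the values $\omega(e)=2jL^2$, $2jL$, and $2j$, respectively.
These $3q$ values are distinct.
Let $x_i,y_i,z_i$ be the values of the three elements of $\tau_i$, and let $b_i=x_i+y_i+z_i$. Then
\begin{equation}\label{eq:scales}
  x_i\ge 10q\,y_i \qquad\text{and}\qquad y_i\ge 10q\,z_i .
\end{equation}
The $b_i$ are distinct even numbers, since the digits of $b_i/2$ in base $L$ determine $\tau_i$.
We index the triples so that $b_1>\dots>b_m$. Note that $\omega(e)\le b_1$ for every $e\in U$.

Let $\lambda(s)=\sum_{e\in U}\min\{s,\omega(e)\}$.
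This function is non-decreasing, and it satisfies $\lambda(s)\le 3qs$ and $\lambda(\omega(e))\ge\omega(e)$.
Define the integers
\begin{align*}
  p&=3qb_1+3,\\
  \rho_i&=3+\lambda(x_i)+\lambda(y_i)+\lambda(z_i)-y_i-z_i,\\
  a_i&=\bigl(m+p-i-\tfrac32\bigr)b_i+\rho_i .
\end{align*}
We have $0\le\rho_i\le p$. Hence, for $i<m$,
\[
  a_i-(a_{i+1}+b_{i+1})=\bigl(m+p-i-\tfrac32\bigr)(b_i-b_{i+1})+\rho_i-\rho_{i+1}\ge 2\bigl(p-\tfrac12\bigr)-p>0 .
\]
Also $a_m\ge 2(p-\frac32)\ge b_1$.
The intervals $I_i=\{a_i+1,\dots,a_i+b_i\}$ are therefore pairwise disjoint, they move down as $i$ grows, and they all lie above $b_1$.

\medskip\noindent
\emph{The tree.}
The tree $T$ has a center $r$ of weight~$1$, to which we attach $p$ \emph{calibrating leaves} of weight $b_1$.
For each $i$ we add the $i$th \emph{leg}.
It consists of a neighbor $u_i$ of $r$ of weight $z_i$, together with three leaves attached to $u_i$, of weights $a_i$, $x_i$, and $y_i$.
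The leaf of weight $a_i$ is called \emph{heavy}.
The diameter of $T$ is at most~$4$, and its total weight is polynomial in~$q$.

\medskip\noindent
\emph{Completing the square.}
Consider a strategy $\sigma$.
Each edge asked for $r$ cuts off a subtree from the current component of $r$.
We call these subtrees $P_1,\dots,P_k$, in order, the \emph{pieces} of $\sigma$.
They partition $V(T)\setminus\{r\}$.
The center is asked $k$ edges.
A vertex of $P_j$ is asked the first $j$ of these edges, and after that only edges of $P_j$.
For an integer $s\ge1$, let $N(s)$ be the number of pieces of weight at least $s$.
Since $\sum_j j\,w(P_j)=\sum_{s\ge 1}\sum_{j\colon w(P_j)\ge s}j$, we have
\begin{equation}\label{eq:queue}
  \cost(\sigma)\ \ge\ k+\sum_{j=1}^{k} j\,w(P_j)+\sum_{j=1}^{k}\es(P_j)\ \ge\ k+\sum_{s\ge1}\binom{N(s)+1}{2}+\sum_{j=1}^{k}\es(P_j).
\end{equation}
Both inequalities are tight if the pieces come in non-increasing order of weight and each piece is searched optimally.

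We compare $N$ with the following target, where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise:
\[
  \mu(s)=\sum_{e\in U}[\omega(e)\ge s]+p\,[b_1\ge s]+\frac12\sum_{i=1}^{m}\bigl([a_i\ge s]+[a_i+b_i\ge s]\bigr).
\]
For $s\in I_i$ we have $\mu(s)=i-\frac12$, and for all other $s$ the value $\mu(s)$ is an integer.
Let $\varphi(s)=1+\sum_{s'=1}^{s}\mu(s')$. Then
\begin{align}
  \varphi(s)&=1+(m+p)s+\lambda(s) &&\text{for } 1\le s\le b_1, \label{eq:light}\\
  \varphi(a_i+s)&=\varphi(a_i)+\bigl(i-\tfrac12\bigr)s &&\text{for } 0\le s\le b_i. \label{eq:heavy}
\end{align}
The \emph{price} of a piece $P$ is $\varphi(w(P))+\es(P)$.
We use the identity
\[
  \binom{N+1}{2}=\frac N2+\mu N+\frac{(N-\mu)^2}{2}-\frac{\mu^2}{2}
\]
together with $\sum_s N(s)=w(T)-1$ and $k+\sum_s\mu(s)N(s)=\sum_j\varphi(w(P_j))$.
They show that the right-hand side of \eqref{eq:queue} equals
\begin{equation}\label{eq:square}
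  \Gamma+\sum_{j=1}^{k}\bigl(\varphi(w(P_j))+\es(P_j)\bigr)+\frac12\sum_{s\ge1}\bigl(N(s)-\mu(s)\bigr)^2 ,
\end{equation}
where $\Gamma=\frac12(w(T)-1)-\frac12\sum_s\mu(s)^2$ does not depend on $\sigma$.

\medskip\noindent
\emph{The two states of a leg.}
Every calibrating leaf is a piece, of price $\varphi(b_1)$.
The $i$th leg is partitioned into a piece containing $u_i$ and some singletons.
We call the leg \emph{whole} if it is one piece, and \emph{split} if it consists of four singletons.
Let $\Pi_i=\varphi(a_i)+\varphi(x_i)+\varphi(y_i)+\varphi(z_i)$.

\begin{claim}\label{clm:leg}
The total price of the pieces in the $i$th leg is $\Pi_i$ if the leg is whole or split, and it is larger than $\Pi_i$ otherwise.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:leg}]
We omit the index $i$ from $a,b,x,y,z,\rho$.
A split leg has total price $\Pi_i$ by definition.
By Observation~\ref{obs:star}, a whole leg has $\es$-value $a+2x+3y+3z=a+2b+y+z$.
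By \eqref{eq:heavy}, the definitions of $a$ and $\rho$, and \eqref{eq:light}, its price is
\[
  \varphi(a)+\bigl(i-\tfrac12\bigr)b+a+2b+y+z=\varphi(a)+(m+p)b+\rho+y+z=\Pi_i .
\]
Now assume that the leg is neither whole nor split, and let $P$ be the piece containing $u_i$.

Suppose first that the heavy leaf is not in $P$. We compare with the split leg.
Let $\delta$ be the largest weight of a leaf of $T$ in $P$, and let $\varepsilon=w(P)-\delta\ge2$.
By \eqref{eq:scales}, $\delta\ge5q\varepsilon$.
Since $\es(P)\ge\delta$, equation \eqref{eq:light} shows that the price of $P$ is at least
\[
  1+(m+p)w(P)+\lambda(\delta)+\delta .
\]
As singletons, the two or three vertices of $P$ would have total price at most
\[
  3+(m+p)w(P)+\lambda(\delta)+3q\varepsilon .
\]
The former exceeds the latter by at least $2q\varepsilon-2>0$.

Suppose next that the heavy leaf is in $P$. We compare with the whole leg.
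The singletons of the leg have total weight $\delta\in\{x,\,y,\,x+y\}$, and by \eqref{eq:light} their total price is at least $(m+p)\delta$.
Removing them from the whole leg lowers its $\varphi$-value by $(i-\frac12)\delta\le m\delta$, by \eqref{eq:heavy}.
By Observation~\ref{obs:star}, it lowers the $\es$-value by $2x+y+z$, $3y+z$, or $2x+3y+2z$, respectively, which is at most $4\delta$ in each case.
The total price thus grows by at least $(p-4)\delta>0$.
\end{proof}

\begin{claim}\label{clm:square}
We have $\sum_s(N(s)-\mu(s))^2\ge\frac14\sum_i b_i$.
If every leg is whole or split, then equality holds if and only if the triples of the split legs form a perfect matching.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:square}]
For $s\in I_i$, the number $N(s)$ is an integer and $\mu(s)=i-\frac12$. This gives the inequality.

Assume that every leg is whole or split.
Then the $i$th leg has exactly one piece of weight $a_i$ or $a_i+b_i$, and its other pieces, if any, have weights $x_i,y_i,z_i$.
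It follows that $N(s)\in\{i-1,i\}$ for $s\in I_i$, and that $N(s)=\mu(s)$ for every $s>b_1$ outside these intervals.
So equality holds exactly when $N(s)=\mu(s)$ for all $s\le b_1$.
For such $s$,
\[
  N(s)-\mu(s)=\sum_{e\in U\colon \omega(e)\ge s}(n_e-1),
\]
where $n_e$ is the number of split legs whose triple contains $e$.
The values $\omega(e)$ are distinct and at most $b_1$, so all these sums vanish if and only if $n_e=1$ for every $e$.
\end{proof}

\noindent
\emph{The equivalence.}
Let
\[
  K^{*}=\Gamma+p\,\varphi(b_1)+\sum_{i=1}^{m}\Pi_i+\frac18\sum_{i=1}^{m}b_i
\]
and $K=\lfloor K^{*}\rfloor$. This number is computable in polynomial time.
Costs are integers, so $\es(T)\le K$ is equivalent to $\es(T)\le K^{*}$.
We prove that this holds if and only if a perfect matching exists.

For the if direction, take a perfect matching.
Split the legs of its triples, keep the other legs whole, and cut off the pieces in non-increasing order of weight.
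This order can be realized because, in a split leg, $u_i$ is lighter than its three leaves.
Search each piece optimally.
Then \eqref{eq:queue} is tight, and by \eqref{eq:square} and the two claims the cost is $K^{*}$.

For the only-if direction, let $\cost(\sigma)\le K^{*}$.
By \eqref{eq:queue} and \eqref{eq:square}, the lower bounds in both claims are attained.
Claim~\ref{clm:leg} shows that every leg is whole or split, and Claim~\ref{clm:square} then gives a perfect matching.
\end{proof}

\subsection{The unweighted edge problem and Dasgupta's cost}

\begin{theorem}\label{thm:dasgupta}
Deciding whether $\dc(T)\le K$ is $\mathrm{NP}$-complete on unweighted trees of diameter at most~$6$.
Unless $\mathrm{P}=\mathrm{NP}$, there is no FPTAS for $\dc$ on these trees.
\end{theorem}
\begin{proof}
Let $T$ be a tree of diameter at most~$4$ with unary weights.
Then $T^{+}$ has diameter at most~$6$ and can be built in polynomial time.
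By Lemmas~\ref{lem:dc} and~\ref{lem:pendant}, $\dc(T^{+})$ differs from $\es(T)$ by an explicitly known amount.
So the first assertion follows from Theorem~\ref{thm:unary}.
For a tree on $n$ vertices, $\dc$ is an integer smaller than $n^2$, and an FPTAS run with error $1/n^2$ would compute it exactly.
\end{proof}

\subsection{The binary-weighted vertex problem}

We will use two simple facts about a vertex strategy for a subtree $C$ of $T$.
\begin{itemize}
  \item[(F1)] Two distinct vertices have total depth at least~$3$. Equality means that one is the root and the other is its child.
  \item[(F2)] Three distinct leaves of $T$ in $C$ have total depth at least~$6$.
\end{itemize}
To see (F2), suppose that one of the three is the root.
Its deletion leaves $C$ connected, so the other two have total depth at least~$5$ by (F1).
If none of them is the root, each has depth at least~$2$.

\begin{theorem}\label{thm:vertex}
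\textsc{Binary Vertex Search} is $\mathrm{NP}$-complete on trees of diameter at most~$4$.
\end{theorem}
\begin{proof}
List $U$ as $e_1,\dots,e_{3q}$, with $X$ first, then $Y$, and then $Z$.
The tree $T$ has a center $r$ with neighbors $u_i$ and $\bar u_i$ for $1\le i\le m$.
Each of $u_i$ and $\bar u_i$ carries a \emph{pair} of leaves; these are the four \emph{switch leaves} of index $i$.
In addition, $u_i$ carries an \emph{element leaf} $\ell_{i,j}$ for each $e_j\in\tau_i$.

The \emph{main sequence} of a strategy is the sequence of queries made for the target $r$.
Its $k$th member has depth $k$.
At any point of this sequence, the \emph{main component} is the current component of~$r$.

\medskip\noindent
\emph{The objectives.}
For a strategy, let $f_i$ be the total depth of the four switch leaves of index $i$, and let $s_i$ be the total depth of the pair at $\bar u_i$.
For $e_j\in\tau_i$, put $\delta_{i,j}=3i-1$ and $\kappa_{i,j}=3m+j-\delta_{i,j}>0$.
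We use the following objectives (left) and targets (right), where the sums range over all $i$ with $e_j\in\tau_i$:
\begin{align*}
  &f_i, & F_i&=12(i-1)+9,\\
  &g_j=\sum_i\bigl(d(\ell_{i,j})+\kappa_{i,j}s_i\bigr), & G_j&=\sum_i\bigl(3m+j+\kappa_{i,j}(6i-2)\bigr),\\
  &h_j=\sum_i s_i, & H_j&=\sum_i(6i-1)-1.
\end{align*}
We order the objectives as $f_1,\dots,f_m,g_1,h_1,\dots,g_{3q},h_{3q}$.
An objective is \emph{tight} if it equals its target.

\begin{claim}\label{clm:switch}
If $f_1,\dots,f_{i-1}$ are tight, then $f_i\ge F_i$.
If $f_i$ is tight as well, then the $(3i-2)$th member of the main sequence is $u_i$ or $\bar u_i$, and the next two members are the pair at the other one of these two vertices.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:switch}]
We use induction on $i$.
After $3(i-1)$ queries, the main component contains $u_i$, $\bar u_i$, and their leaves.
Measure depths in the strategy for this component, and let $v$ be its root.
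We have to show that the four switch leaves have total depth at least~$9$, and to identify the case of equality.

If $v\in\{u_i,\bar u_i\}$, then the pair at $v$ has total depth at least~$4$.
The other pair has total depth at least~$5$ by (F1), with equality only if its two leaves are the next two queries in the main component.
If $v$ is one of the four switch leaves, then the total is at least $1+(3+6)=10$ by (F2).
Any other $v$ separates neither pair, and the total is at least $5+5=10$ by (F1).
\end{proof}

Suppose that $f_1,\dots,f_m$ are tight.
We call $i$ \emph{selected} if the $(3i-2)$th member of the main sequence is $\bar u_i$.
If $i$ is selected, then $s_i=6i-2$, and the element leaves at $u_i$ are still in the main component after $3m$ queries.
If $i$ is not selected, then $s_i=(3i-1)+3i=6i-1$, and $d(\ell_{i,j})=\delta_{i,j}$ for all $e_j\in\tau_i$.

\begin{claim}\label{clm:element}
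Suppose that all objectives before $g_j$ are tight. Then $g_j\ge G_j$.
If $g_j$ is tight, then $h_j\ge H_j$.
If $h_j$ is tight as well, then exactly one selected $i$ has $e_j\in\tau_i$, and $\ell_{i,j}$ is the $(3m+j)$th member of the main sequence.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:element}]
We use induction on $j$. Let $e_j\in\tau_i$.
If $i$ is not selected, then its term in $g_j$ is $\delta_{i,j}+\kappa_{i,j}(6i-1)$, which equals its term in $G_j$.
If $i$ is selected, then $\ell_{i,j}$ is in the main component after $3m+j-1$ queries, so $d(\ell_{i,j})\ge 3m+j$.
Its term in $g_j$ is then at least its term in $G_j$, with equality only if $\ell_{i,j}$ is the next member of the main sequence.

Thus $g_j\ge G_j$, and equality allows at most one selected $i$ with $e_j\in\tau_i$.
The rest of the claim follows because $h_j$ equals $H_j+1$ minus the number of such $i$.
\end{proof}

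By the two claims, the first objective that is not tight, if there is one, exceeds its target.
If all objectives are tight, then the selected triples form a perfect matching.
Conversely, given a perfect matching, select its triples, build the first $3m+3q$ members of the main sequence as described in the claims, and complete the strategy arbitrarily.
All objectives are then tight.

\medskip\noindent
\emph{The weights.}
Let $S=m+6q$.
The $k$th objective has the form $\sum_v w_k(v)d(v)$ with nonnegative integers $w_k(v)$. Let $K_k$ be its target, and let $M=1+\max_k K_k$.
Define
\[
  w'=\sum_{k=1}^{S}M^{S-k}w_k \qquad\text{and}\qquad K'=\sum_{k=1}^{S}M^{S-k}K_k .
\]
If all objectives are tight, then the $w'$-cost is $K'$.
If the $k$th objective is the first one that is not tight, then the $w'$-cost is at least $K'+M^{S-k}-\sum_{k'>k}(M-1)M^{S-k'}=K'+1$.
So some strategy has $w'$-cost at most $K'$ if and only if a perfect matching exists.

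Finally, we make the weights positive.
With $n=|V(T)|$, put $w(v)=n^2w'(v)+1$ and $K=n^2K'+n^2-1$.
Since $\sum_v d(v)<n^2$, this does not change the answer.
All numbers have polynomially many bits.
\end{proof}

The next theorem is best possible with respect to the degree, since paths are polynomial-time solvable~\cite{Knuth71}.

\begin{theorem}\label{thm:subcubic}
\textsc{Binary Vertex Search} is $\mathrm{NP}$-complete on trees of maximum degree~$3$.
\end{theorem}
\begin{proof}
We modify the tree in the proof of Theorem~\ref{thm:vertex}.
Replace $r$ by a path on $2m$ vertices, each adjacent to a different one of $u_1,\bar u_1,\dots,u_m,\bar u_m$, and let $r$ now denote an end of this path.
For each $i$, subdivide the edge from $u_i$ to one of its switch leaves by a new vertex $v_i$.
Add a path $v_iv'_iv''_i$, and move the three element leaves away from $u_i$, one to $v'_i$ and two to $v''_i$.
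The maximum degree is now~$3$.
We redefine $\delta_{i,j}=3i-1+c$, where $c=1,2,3$ for $e_j\in X,Y,Z$, respectively.
Since $j\ge c$, we still have $\kappa_{i,j}=3m+j-\delta_{i,j}>0$.
The objectives, targets, and weights are given by the same formulas as before.

The proof of Claim~\ref{clm:switch} has one new case, $v=v_i$.
Then one switch leaf has depth~$2$, and the other three have total depth at least $3+6$ by (F2), so the total exceeds~$9$.
In the case $v=u_i$, equality now also requires that the switch leaf at $v_i$ is the first query in its component.
The values of $s_i$ are unchanged.

In the proof of Claim~\ref{clm:element}, only the terms of unselected indices $i$ need a new argument.
The switch leaf at $v_i$ has depth $3i-1$, and its deletion leaves a component containing the three element leaves of index $i$.
We add to the induction hypothesis that those of them belonging to elements before $e_j$ are the next queries in this component, in order.
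Deleting leaves keeps the component connected.
Hence $d(\ell_{i,j})\ge3i-1+c=\delta_{i,j}$, with equality exactly when $\ell_{i,j}$ is the next query there.
So the term of $i$ in $g_j$ is at least its term in $G_j$, and tightness of $g_j$ maintains the additional hypothesis.

Given a perfect matching, we build the main sequence as before.
For each unselected $i$, we search the component of $v_i$ by querying its switch leaf and then its three element leaves in order.
This makes all objectives tight, and the rest of the proof is unchanged.
\end{proof}

\section{Concluding remarks}

We proved that Dasgupta's cost is NP-hard to compute on unweighted trees, determined the smallest diameter for which this happens, and gave a PTAS.
We also proved that optimal search trees on weighted trees are NP-hard to compute.
Together with the earlier results in Table~\ref{tab:results}, this classifies both search problems under each encoding of the weights.

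We close with some questions that our methods do not answer.
\begin{itemize}
  \item Can the running time in Theorem~\ref{thm:ptas} be improved to $f(t)\cdot n^{O(1)}$ for some function $f$?
  \item Does Dasgupta's cost have a PTAS on trees with weighted \emph{edges}, or on graphs of bounded treewidth?
  \item Is \textsc{Binary Vertex Search} polynomial-time solvable on trees with only one vertex of degree greater than~$2$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Berendsohn24}
B.~A. Berendsohn.
\emph{Search Trees on Graphs}.
PhD thesis, Freie Universit\"at Berlin, 2024.

\bibitem{BerendsohnGKK23}
B.~A. Berendsohn, I.~Golinsky, H.~Kaplan, and L.~Kozma.
Fast approximation of search trees on trees with centroid trees.
In \emph{ICALP 2023}.

\bibitem{BerendsohnK22}
B.~A. Berendsohn and L.~Kozma.
Splay trees on trees.
In \emph{SODA 2022}.

\bibitem{CicaleseJLM11}
F.~Cicalese, T.~Jacobs, E.~Laber, and M.~Molinaro.
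On the complexity of searching in trees and partially ordered structures.
\emph{Theoretical Computer Science} 412 (2011) 6879--6896.

\bibitem{CicaleseJLM14}
F.~Cicalese, T.~Jacobs, E.~Laber, and M.~Molinaro.
Improved approximation algorithms for the average-case tree searching problem.
\emph{Algorithmica} 68 (2014) 1045--1074.

\bibitem{Dasgupta16}
S.~Dasgupta.
A cost function for similarity-based hierarchical clustering.
In \emph{STOC 2016}.

\bibitem{GareyJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
W.~H. Freeman, 1979.

\bibitem{GimaHKMOO}
T.~Gima, T.~Hanaka, Y.~Kobayashi, R.~Murai, H.~Ono, and Y.~Otachi.
Structural parameterizations of vertex integrity.
In \emph{WALCOM 2024}. Full version: arXiv:2311.05892.

\bibitem{Hogemo24}
S.~H{\o}gemo.
Tight approximation bounds on a simple algorithm for minimum average search time in trees.
In \emph{WAOA 2024}.

\bibitem{HogemoBBPT21}
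S.~H{\o}gemo, B.~Bergougnoux, U.~Brandes, C.~Paul, and J.~A. Telle.
On Dasgupta's hierarchical clustering objective and its relation to other graph parameters.
In \emph{FCT 2021}.

\bibitem{HogemoPT20}
S.~H{\o}gemo, C.~Paul, and J.~A. Telle.
Hierarchical clusterings of unweighted graphs.
In \emph{MFCS 2020}.

\bibitem{Knuth71}
D.~E. Knuth.
Optimum binary search trees.
\emph{Acta Informatica} 1 (1971) 14--25.

\bibitem{LamY01}
T.~W. Lam and F.~L. Yue.
Optimal edge ranking of trees in linear time.
\emph{Algorithmica} 30 (2001) 12--33.

\bibitem{SadehKZ25}
Y.~Sadeh, H.~Kaplan, and U.~Zwick.
Search trees on trees via LP.
Preprint, 2025.

\bibitem{Schaffer89}
A.~A. Sch\"affer.
Optimal node ranking of trees in linear time.
\emph{Information Processing Letters} 33 (1989) 91--96.

\end{thebibliography}

\end{document}
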